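\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[inline]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{note}{Note}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\scB}{\mathscr{B}}
\newcommand{\scD}{\mathscr{D}}
\newcommand{\scE}{\mathscr{E}}
\newcommand{\scF}{\mathscr{F}}
\newcommand{\scM}{\mathscr{M}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\scP}{\mathscr{P}}
\newcommand{\scY}{\mathscr{Y}}
\newcommand{\one}{\mathbf{1}}
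\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title{Weight filtration and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many conditions a polynomial $f$ in $n$ variables must satisfy for a given weight filtration step of $\scM(f^{-\alpha})=\scO_X(*f)f^{-\alpha}$ to detect its singularity. For $\alpha=1/k$ with $k$ large we obtain an exact formula for every step up to $W_{2n-3}$, and we show that the corresponding locus has a unique largest component, given by a flag of multiple points. For $d$ large we show that the $d$-fold points form the unique largest family of singularities with minimal exponent at most $n/d$. As a consequence, in each dimension $n\geq4$ we find the exact value of Arnold's maximal singularity index $\beta_N(n)$ for a set of $N$ of density $(1-1/n)^{n-1}$.
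\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sectionintro}

Let $f$ be a non-zero polynomial on $X=\bC^n$ which vanishes at the origin, let $D$ be its divisor, and let $\alpha\in(0,1)\cap\bQ$. The left $\scD_X$-module $\scM(f^{-\alpha}):=\scO_X(*f)f^{-\alpha}$ carries a Hodge filtration $F^H_{\bullet}$ and a weight filtration $W_{\bullet}$. Their lowest Hodge pieces form a chain
\[F_0^HW_n\scM(f^{-\alpha})\subseteq F_0^HW_{n+1}\scM(f^{-\alpha})\subseteq\ldots\subseteq F_0^HW_{2n}\scM(f^{-\alpha})\subseteq\scO_Xf^{-\alpha}.\]

Building on work of Musta\c{t}\u{a} and Popa \cite{MP19} and of Olano \cite{Ola22}, Dakin \cite{Dak25} explained what this chain measures. Write $\widetilde{\alpha}_f$ for the minimal exponent of $f$ at the origin. By Proposition 1.8 of that paper, $F_0^HW_{n+l}\scM(f^{-\alpha})$ differs from $\scO_Xf^{-\alpha}$ at the origin exactly when either $\widetilde{\alpha}_f<\alpha$, or $\widetilde{\alpha}_f=\alpha$ and $-\alpha$ is a root of the Bernstein-Sato polynomial of multiplicity greater than $l$. For $l=0$ this says that $(X,\alpha D)$ is not Kawamata log terminal, and for $l=n$ that it is not log canonical.

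Here we let $f$ vary. Write $\scP_K$ for the space of polynomials of degree $\leq K$, and $\fm$ for the ideal of the origin.

\begin{defn}\label{defnSigma}
For $l\in\bZ_{\geq0}$, the set $\Sigma_l(\alpha)\subseteq\scP_K$ consists of $0$ and of those $f\in\fm$ for which
\[F_0^HW_{n+l}\scM(f^{-\alpha})\neq\scO_Xf^{-\alpha}\quad\text{at the origin.}\]
\end{defn}

\noindent These sets are constructible. By their components we mean those of their closures. Two questions arise:

\begin{itemize}
\item What is the codimension of $\Sigma_l(\alpha)$?
\item Which singularities make up its largest components?
\end{itemize}

The first question goes back, in another language, to Arnold \cite{Arn73} (see also \cite{AGV88}, Section 6.1). He asked for the largest value $\beta_N(n)$ of the singularity index $n/2-\widetilde{\alpha}_f$ that occurs in generic $N$-parameter families of functions of $n$ variables. The index governs the leading power in the expansion of oscillatory integrals, and the weight governs the accompanying power of the logarithm. For $n=2$ the problem reduces to one about polygons, by Varchenko's theorem on adapted coordinates \cite{Var76}. The same paper shows that adapted coordinates need not exist when $n\geq3$. The exact values of $\beta_N(n)$ tabulated in \cite{Arn73} and \cite{AGV88} come from the classification of singularities of small codimension.

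Our first result treats the lowest weight.

\begin{thm}[Theorem \ref{thmlowest} below]\label{thmlowestintro}
Let $n\geq2$. For all sufficiently large integers $d$ and all $K\geq(n+1)d/n$,
\[\codim\Sigma_0(n/d)=\binom{n+d-1}{n}.\]
The only component of this codimension is $\fm^d\cap\scP_K$.
\end{thm}

To describe the higher weights, fix $k\geq1$. For $a\in\bZ_{\geq0}^n$ write $s_j(a):=a_1+\ldots+a_j-jk$. For $0\leq l<n$, let $\fb_l$ be the ideal spanned by the monomials $x^a$ such that
\[(s_n(a),s_{n-1}(a),\ldots,s_{n-l}(a))\geq0\quad\text{lexicographically},\]
and set $\scB_l:=\mathrm{GL}_n\cdot(\fb_l\cap\scP_K)$. A general member of $\scB_l$ has multiplicity $nk$. Its projectivised tangent cone has a point of multiplicity $(n-1)k$, the projectivised tangent cone at that point has a point of multiplicity $(n-2)k$, and so on for $l$ steps.

\begin{thm}[Theorem \ref{thmweights} below]\label{thmweightsintro}
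Let $0\leq l\leq n-3$. For all sufficiently large integers $k$ and all $K\geq(n+1)k$,
\[\codim\Sigma_l(1/k)=\sum_{j=n-l}^{n}\binom{jk+j-1}{j}-\sum_{j=n-l}^{n-1}j.\]
The only component of this codimension is $\scB_l$.
\end{thm}

\noindent For the three remaining values of $l$ we obtain the codimension up to $O(k^2)$; see Remark \ref{remtop}.

The proofs also show that Arnold's function has long plateaus. Write
\[N_d:=\binom{n+d-1}{n}-n-1,\qquad\gamma_n:=\Bigl(1-\frac1n\Bigr)^{n-1}>\frac1e.\]
Thus $N_d$ is the number of parameters needed to meet a $d$-fold point.

\begin{cor}[Corollary \ref{corArnold} below]\label{corArnoldintro}
Let $n\geq2$. Then $\beta_{N_d}(n)=\frac n2-\frac nd$ for all large $d$. If $n\geq4$ and $\epsilon>0$, then for all large $d$ we have more strongly
\[\beta_N(n)=\frac n2-\frac nd\quad\text{whenever}\quad0\leq\frac{N-N_d}{N_{d+1}-N_d}\leq\gamma_n-\epsilon.\]
The constant $\gamma_n$ cannot be increased.
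\end{cor}

\noindent Arnold conjectured in \cite{Arn73} that a non-degenerate cubic form has the largest singularity index for its codimension. The first assertion above is the analogous statement for forms of high degree in a fixed number of variables.

When $n/\alpha$ is not an integer we determine the first two terms of the codimension. Let $\theta$ be uniformly distributed on the simplex $\{\theta\in\bR^n_{\geq0}\mid\sum\theta_i=1\}$.

\begin{thm}[Theorem \ref{thmfractional} below]\label{thmfractionalintro}
Let $n\geq2$ and $\delta\in(0,1)\cap\bQ$. As $d\to\infty$ through the integers, and uniformly in $K\geq(n+1)(d+\delta)/n$,
\[\codim\Sigma_0\Bigl(\frac{n}{d+\delta}\Bigr)=\binom{n+d-1}{n}+\Bigl(\inf_{y_1+\ldots+y_n=0}\bE\lceil\delta+\langle y,\theta\rangle\rceil+o(1)\Bigr)\frac{d^{n-1}}{(n-1)!}.\]
\end{thm}

The difficulty in all of these statements is that the valuation computing $\widetilde{\alpha}_f$ need not be monomial in any coordinates, and that it moves with $f$. We bound the tangent space to a family of singularities in terms of a single weight vector, at a cost that becomes negligible when the weights are nearly equal. What remains is a count of lattice points, whose second term we control by a version of Gr\"unbaum's inequality for the ceiling function (Proposition \ref{propceiling}).

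Several of the tools are known. Tangent spaces were used to bound the codimension of $\mu$-constant strata by Varchenko \cite{Var82}. The passage from a valuation to weights by way of initial terms is the method of Musta\c{t}\u{a} \cite{Mus02} and of de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM04}, who bound the colength of a fixed ideal in terms of its log canonical threshold. The convex geometry rests on \cite{Gru60} and \cite{KLS95}. In form, our theorems resemble Slavov's description \cite{Sla15} of the largest family of hypersurfaces with a singular locus of given dimension. Svoray \cite{Svo26} has recently posed a related conjecture, with the Milnor number in place of the codimension.

\begin{note}
Our results concern small $\alpha$ only. The lower bounds on $d$ and $k$ depend only on $n$, but they come from compactness arguments and we have not made them explicit. We do not settle the corresponding questions for $\alpha=1$ or for the higher steps of the Hodge filtration.
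\end{note}

The paper is organised as follows. In Section \ref{sectionloci} we describe $\Sigma_l(\alpha)$ birationally and relate it to tangent cones. In Section \ref{sectiontangent} we bound its tangent spaces. Section \ref{sectionlattice} contains the convex geometry and the count of lattice points. We combine these in Section \ref{sectioncomponents} to prove the results stated above.

\section{Weight filtration steps via log resolutions}\label{sectionloci}

\noindent We first translate Definition \ref{defnSigma} into a condition on log discrepancies. Recall that the log canonical threshold at the origin is $\lct_0(f)=\min\{1,\widetilde{\alpha}_f\}$.

\begin{lem}\label{lemloci}
A non-zero $f\in\fm\cap\scP_K$ lies in $\Sigma_l(\alpha)$ if and only if one of the following holds:
\begin{enumerate}[label=\roman*)]
\item $(X,\alpha D)$ is not log canonical at the origin.
\item $(X,\alpha D)$ is log canonical at the origin and, on a log resolution, some $l+1$ prime divisors of log discrepancy zero pass through a common point lying over the origin.
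\end{enumerate}
In particular, $f\in\Sigma_0(\alpha)$ if and only if $\lct_0(f)\leq\alpha$.
\end{lem}

\begin{proof}
Let $\pi$ be a log resolution which is an isomorphism away from $D$. In local coordinates write $f\circ\pi=\prod y_i^{a_i}$, and let $\prod y_i^{k_i}$ be the Jacobian of $\pi$, up to a unit. We apply \cite{Dak25}, Theorem 1.1.ii), to the lowest Hodge piece. It says that $f^{-\alpha}\in F_0^HW_{n+l}\scM(f^{-\alpha})$ if and only if, at every point, the Jacobian lies in the ideal generated by the monomials $\prod y_i^{c_i}$ with the following property: $c_i+1\geq\alpha a_i$ for all $i$, with equality for at most $l$ indices. Since $k_i+1-\alpha a_i$ is the log discrepancy of $\{y_i=0\}$, the lemma follows.
\end{proof}

\begin{rem}\label{remrank}
Suppose that $(X,\alpha D)$ is log canonical at the origin. The largest number of divisors as in ii) is the largest rational rank of a quasi-monomial valuation of log discrepancy zero whose centre contains the origin. It may therefore be computed on any log resolution. It may also be computed on a dlt modification, as the largest codimension of a log canonical centre meeting the fibre over the origin.

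Resolving the universal polynomial over a subvariety of $\scP_K$ and using Noetherian induction, we see from Lemma \ref{lemloci} that $\Sigma_l(\alpha)$ is constructible.
\end{rem}

The next lemma lowers the dimension and the weight by one. It drives the induction in Section \ref{sectioncomponents}.

\begin{lem}\label{lemadjunction}
Let $d>n\geq2$, $\alpha=n/d$ and $l\geq1$. Let $f\in\fm^d$, and write $f_d$ for its homogeneous part of degree $d$. Then $f\in\Sigma_l(\alpha)$ if and only if there is a point of $\bP^{n-1}$ at which the local equation of $f_d$, a polynomial in $n-1$ variables, lies in $\Sigma_{l-1}(\alpha)$.
\end{lem}

\begin{proof}
If $f_d=0$ then both conditions hold. Otherwise let $X'\to X$ be the blow up of the origin, with exceptional divisor $E\simeq\bP^{n-1}$, and let $D'$ be the strict transform of $D$. Since $\alpha d=n$, the pair $(X',E+\alpha D')$ is crepant over $(X,\alpha D)$. The restriction $Z:=D'|_E$ is the divisor of $f_d$. By inversion of adjunction \cite{EMY03}, $(X,\alpha D)$ is log canonical at the origin if and only if $(E,\alpha Z)$ is log canonical. So we may assume that both are.

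After shrinking $X$, choose a dlt modification $(Y,\Delta)\to(X',E+\alpha D')$, and let $E_Y$ be the strict transform of $E$. With its different, $E_Y$ is a dlt pair crepant over $(E,\alpha Z)$. Its log canonical centres are those of $(Y,\Delta)$ which lie in $E_Y$ (\cite{Kol13}, Theorem 4.19).

We now use \cite{Kol13}, Theorem 4.40. For a dlt pair which is crepant over a base with connected fibres, it says that the log canonical centres which are minimal among those meeting a given fibre are all birational to one another. Since $E_Y$ lies over the origin, it contains one of the minimal centres for this fibre. Thus the largest codimension in $Y$ of a centre meeting the fibre exceeds by one the largest codimension of a centre in $E_Y$. We conclude by Remark \ref{remrank}.
\end{proof}

\section{Tangent spaces via valuations}\label{sectiontangent}

\noindent In this section we reduce the problem of bounding a codimension to that of counting lattice points. Throughout, $n\geq2$. By a valuation we mean $v=c\cdot\ord_E$, where $c>0$ and $E$ is a prime divisor over $X$ whose centre contains the origin. We write
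\[A:=c\,(1+\ord_EK_{\cdot/X}),\qquad u:=v(\fm)\geq0,\]
so that $A$ is the log discrepancy of $v$.

\begin{lem}\label{lemderivative}
For every polynomial $g$ we have $v(\partial_ig)\geq v(g)+(n-1)u-A$. In particular, $A\geq nu$.
\end{lem}

\begin{proof}
We may assume $g\neq0$. The form
\[\frac{dg}{g}\wedge\bigwedge_{j\neq i}\frac{dx_j}{x_j}=\pm\frac{\partial_ig}{g\prod_{j\neq i}x_j}\,dx_1\wedge\ldots\wedge dx_n\]
has at most a simple pole along $E$. This gives the first inequality. For the second, take $g=x_i$.
\end{proof}

For $g\neq0$, let $\nu(g)\in\bZ^n_{\geq0}$ be the smallest exponent occurring in $g$, where exponents are compared first in the $n$-th entry, then in the $(n-1)$-th, and so on. Then $\nu(gh)=\nu(g)+\nu(h)$. Moreover, $\nu$ takes exactly $\dim T$ values on a finite-dimensional space $T$ of polynomials. The following is a form of the argument of \cite{Mus02} and \cite{dFEM04} in which one of the weights is prescribed.

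\begin{lem}\label{lemweights}
Assume that $v(x_n)=u$. Then there is $r\in\bR^n_{\geq0}$ with $\sum r_i=A$ and $r_n=u$ such that
\[v(g)\leq\langle r,\nu(g)\rangle\quad\text{for all }g\neq0.\]
\end{lem}

\begin{proof}
Suppose that $x_n\nmid g$, and write $\nu(g)=(a,0)$ and $b:=\max_ia_i$. We claim that
\begin{equation}\label{eqmax}
v(g)\leq(A-u)\max_ia_i.
\end{equation}
If $b=0$ then $g(0)\neq0$, so $v(g)=0$. If $b>0$, a one-parameter group of diagonal matrices degenerates $x_n^bg$, after rescaling, to the monomial $x_n^bx^a$. This monomial has log canonical threshold $1/b$. By semicontinuity \cite{DK01} we get $\lct_0(x_n^bg)\geq1/b$. Hence $bu+v(g)\leq bA$, which is \eqref{eqmax}.

The points $(a,v(g))\in\bR^{n-1}\times\bR$ obtained in this way form a semigroup. By \eqref{eqmax}, the convex cone they generate is disjoint from the open convex cone
\[U:=\{(a,s)\mid s>(A-u)\max_ia_i\}.\]
Choose a linear form which is positive on $U$ and non-positive on the semigroup. As $(0,1)\in U$, we may write it as $s-\langle r',a\rangle$. Then $v(g)\leq\langle r',a\rangle$ whenever $x_n\nmid g$, and
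\[\langle r',a\rangle\leq(A-u)\max_ia_i\quad\text{for all }a\in\bR^{n-1}.\]
Taking $a=\pm(1,\ldots,1)$ shows that $\sum r_i'=A-u$, and taking $a=-e_i$ shows that $r'_i\geq0$. The vector $r=(r',u)$ has the required properties.
\end{proof}

\begin{prop}\label{proptangent}
Let $\Sigma\subseteq\fm\cap\scP_K$ be an irreducible subvariety whose general member is non-zero, has multiplicity $m$ and satisfies $\lct_0\leq\alpha$. Then there is $r\in\bR^n_{\geq0}$ with $\sum r_i=\alpha$ and $\max_ir_i\geq1/m$ such that
\[\codim\Sigma\geq\#\bigl\{a\in\bZ^n_{\geq0}\bigm| |a|\leq K,\ \langle r,a\rangle<1-\alpha+n\min_ir_i\bigr\}.\]
\end{prop}

\begin{proof}
We may replace $\Sigma$ by a smooth dense open subset. Let $\scF$ be the universal polynomial on $X\times\Sigma$, and let $\scY\to X\times\Sigma$ be a log resolution of the ideal $\scF\cdot\fm$. After shrinking $\Sigma$ again, $\scY$ and all strata of its normal crossing divisor are smooth over $\Sigma$, and we get a log resolution on every fibre.

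Fix a general $f\in\Sigma$, and let $Y$ be the fibre of $\scY$ over $f$. Choose a prime divisor $E\subseteq Y$ which computes $\lct_0(f)$ and whose centre contains the origin. Put $v:=\ord_E/\ord_E(f)$, so that $v(f)=1$ and $A=\lct_0(f)\leq\alpha$. Near a general point, $E$ is the fibre of a divisor $\scE\subseteq\scY$ which is smooth over $\Sigma$. The orders of $\scF$ and $\fm$ along $\scE$ equal those of $f$ and $\fm$ along $E$.

Let $G\in T_f\Sigma\subseteq\scP_K$. Extend $G$ to a vector field on $\Sigma$ and lift it, near a general point of $E$, to a vector field $\xi$ on $\scY$ tangent to $\scE$. Then $\xi$ preserves every power of the ideal of $\scE$. On restricting to $Y$, we therefore have $v(\xi\scF)\geq1$ and $v(\xi x_i)\geq u$. The chain rule gives
\[\xi\scF=G+\sum_{i=1}^n(\xi x_i)\,\partial_if\quad\text{on }Y.\]
By Lemma \ref{lemderivative} we conclude that
\begin{equation}\label{eqtangent}
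v(G)\geq1-A+nu\quad\text{for all }G\in T_f\Sigma.
\end{equation}

Now choose general linear coordinates. Then $v(x_n)=u$ and $\nu(f)=(m,0,\ldots,0)$. Let $r$ be as in Lemma \ref{lemweights}. We have $1=v(f)\leq mr_1$. By \eqref{eqtangent}, no exponent $a$ with $\langle r,a\rangle<1-A+nu$ is a value of $\nu$ on $T_f\Sigma$. So the number of such $a$ with $|a|\leq K$ is at most $\codim\Sigma$.

Finally, add $(\alpha-A)/n$ to each $r_i$. This does not decrease $\langle r,a\rangle$. The new vector satisfies $1-\alpha+n\min_ir_i\leq1-\alpha+nr_n=1-A+nu$, which finishes the proof.
\end{proof}

\section{Lattice points and Gr\"unbaum's inequality}\label{sectionlattice}

\noindent We now estimate the count in Proposition \ref{proptangent} when $\alpha$ is small. Its leading term is a volume, and its second term is the expectation of a ceiling.

\subsection{An inequality for the ceiling function}

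We begin by recalling Gr\"unbaum's inequality, together with a proof that identifies the case of equality.

\begin{lem}[\cite{Gru60}]\label{lemGrunbaum}
Let $Y$ be a non-constant affine function of a uniformly distributed point of an $m$-dimensional convex body, and put $G(t):=\Prob(Y>t)$. Then
\[G(\bE Y)\geq\Bigl(\frac m{m+1}\Bigr)^m,\]
with equality if and only if $G^{1/m}$ is affine on the range of $Y$.
\end{lem}

\begin{proof}
By the Brunn-Minkowski inequality, $G^{1/m}$ is concave on the range of $Y$. Since $G(Y)$ is uniform on $[0,1]$, Jensen's inequality gives $G(\bE Y)^{1/m}\geq\bE\,G(Y)^{1/m}=m/(m+1)$.
\end{proof}

The density $\rho$ of such a variable $Y$ is unimodal, and it is bounded by $m/h$, where $h$ is the length of the range of $Y$. Put $B(t):=\frac12\{t\}(1-\{t\})$, where $\{t\}$ denotes the fractional part. Then $0\leq B\leq\frac18$ and $B'(t)=\frac12-\{t\}$. Integrating by parts, we get
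\begin{equation}\label{eqrounding}
\bE\lceil Y\rceil=\bE Y+\frac12-\int B\,d\rho,\qquad\Bigl|\int B\,d\rho\Bigr|\leq\frac{m}{8h}.
\end{equation}
Here the measure $d\rho$ includes the jumps of $\rho$ at the ends of its support.

\begin{defn}
Let $\theta$ be as in Section \ref{sectionintro}. For $\delta\in[0,1)$ and $y\in\bR^n$ with $\sum y_i=0$, put
\[\Phi_\delta(y):=\bE\lceil\delta+\langle y,\theta\rangle\rceil.\]
Put also $\kappa_n:=\inf\{\Phi_0(y)\mid\sum y_i=0,\ \min_iy_i\leq-1\}$.
\end{defn}

\noindent The function $\Phi_\delta$ is continuous away from $y=0$. By \eqref{eqrounding}, it tends to $\delta+\frac12$ as $|y|\to\infty$. In particular $\kappa_n\leq\frac12$.

\begin{prop}\label{propceiling}
We have $\kappa_n>0$ for $n\geq2$, and $\kappa_n>\gamma_n$ for $n\geq4$.
\end{prop}

We will reduce the second assertion to one-dimensional measures. Put $m:=n-1$, so that $\gamma_n=(m/(m+1))^m$. By a \emph{needle} we mean a random variable $Y$ of mean zero whose density on its range $[p,q]$ is the $(m-1)$-th power of a non-negative affine function. This is a coordinate function on an $m$-dimensional truncated cone or cylinder, so Lemma \ref{lemGrunbaum} and \eqref{eqrounding} apply to it.

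\begin{lem}\label{lemneedle}
Let $m\geq3$, and let $Y$ be a needle with $p\leq-\frac12$. Then $\bE\lceil Y\rceil>\gamma_n$.
\end{lem}

\begin{proof}
Put
\[\eta_m:=\frac m{m+1}\Bigl(\frac{29}{324}+\frac{m-1}{60(m+1)}\Bigr).\]
Then $\eta_m<\frac12-\gamma_n$. Indeed, $\frac12-\gamma_n$ increases with $m$, and we have the following bounds:
\[\begin{array}{c|ccc}
&m=3&4\leq m\leq6&m\geq7\\\hline
\eta_m&<0.074&<0.087&<0.107\\
\frac12-\gamma_n&>0.078&>0.090&>0.107
\end{array}\]
By \eqref{eqrounding}, it is therefore enough to have $\int B\,d\rho\leq\eta_m$.

We first record some bounds which hold whenever $\rho$ is non-decreasing. In that case $|p|\geq q$. Write $\rho=\rho(q)\ell^{m-1}$, where $\ell(t)=1+b(t-q)$ and $b\geq0$, and put $\lambda:=\ell(p)\in[0,1]$. We have
\[(\ell\rho)'=mb\rho,\qquad(t\ell\rho)'=(1-bq)\rho+(m+1)bt\rho.\]
Integrating over $[p,q]$ gives
\[\rho(q)-\lambda\rho(p)=mb,\qquad q\rho(q)+|p|\lambda\rho(p)=1-bq.\]
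Eliminating $b$, we get $(m+1)q\rho(q)+(m|p|-q)\lambda\rho(p)=m$. Now $|p|\geq q$, $\rho(p)=\lambda^{m-1}\rho(q)$ and $(m-1)/(m+1)\geq\frac12$. Hence
\begin{equation}\label{eqendpoint}
q\rho(q)\Bigl(1+\frac{\lambda^m}2\Bigr)\leq\frac m{m+1},\qquad\rho'(q)=(m-1)b\rho(q)\leq\frac{m-1}m\rho(q)^2.
\end{equation}

\emph{Case 1: $\rho$ is non-increasing and $p>-1$.} Here $\bE\lceil Y\rceil\geq\Prob(Y>0)+\Prob(Y>1)$. By Lemma \ref{lemGrunbaum}, the first term is at least $\gamma_n$. If it equals $\gamma_n$, then $\rho$ is proportional to $(q-t)^{m-1}$. In that case $q=m|p|\geq\frac32$, so the second term is positive.

\emph{Case 2: $\rho$ is non-increasing and $p\leq-1$.} The positive part of $d\rho$ is its jump at $p$. Applying \eqref{eqendpoint} to $-Y$, we find
\[\int B\,d\rho\leq B(p)\rho(p)\leq\frac m{m+1}\cdot\frac{B(p)}{|p|}\leq\frac m{m+1}\max_{0\leq t\leq1}\frac{t(1-t)}{2(1+t)}.\]
The maximum equals $\frac32-\sqrt2<\frac{29}{324}$, so the right hand side is less than $\eta_m$.

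\emph{Case 3: $\rho$ is non-decreasing.} If $q<1$ then $\lceil Y/q\rceil\leq\lceil Y\rceil$, so we may assume that $q\geq1$. The function $C(t):=\int_0^t(B-\frac1{12})$ is periodic, and $|C|\leq\frac{\sqrt3}{216}<\frac1{120}$. Since $\rho'\geq0$ and $\rho''\geq0$, integration by parts gives
\[\int_p^q\Bigl(B-\frac1{12}\Bigr)\rho'\,dt=\bigl[C\rho'\bigr]_p^q-\int_p^qC\rho''\,dt\leq\frac{\rho'(q)}{60}.\]
Discarding the negative jump at $q$, we obtain
\[\int B\,d\rho\leq\frac{\rho(p)}8+\frac{\rho(q)-\rho(p)}{12}+\frac{\rho'(q)}{60}=\frac{\rho(q)}{12}\Bigl(1+\frac{\lambda^{m-1}}2\Bigr)+\frac{\rho'(q)}{60}.\]
Finally,
\[\frac{1+\lambda^{m-1}/2}{1+\lambda^m/2}\leq1+\frac{\lambda^2(1-\lambda)}2\leq\frac{29}{27}.\]
Together with \eqref{eqendpoint} and $q\geq1$, this gives $\int B\,d\rho\leq\eta_m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propceiling}]
Put $Y=\langle y,\theta\rangle$ with $y\neq0$. Then $\Phi_0(y)=\bE(\lceil Y\rceil-Y)>0$. Since $\Phi_0$ is continuous away from $0$ and tends to $\frac12$ at infinity, we get $\kappa_n>0$.

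Now let $n\geq4$, so that $\gamma_n<\frac12$. The needles with $p\leq-\frac12$ and bounded range form a compact family, and by \eqref{eqrounding} the expected ceiling tends to $\frac12$ as the range grows. So Lemma \ref{lemneedle} gives $\eta>0$ such that every needle with $p\leq-\frac12$ has expected ceiling at least $\gamma_n+\eta$. A needle with $p>-\frac12$ has expected ceiling at least $\gamma_n$, by Lemma \ref{lemGrunbaum}. It follows that the lower semicontinuous function
\[g(t):=\gamma_n-\lfloor t\rfloor-1+\eta\,\one_{\{t<-1/2\}}\]
has non-positive expectation on every needle. Also $g(0)<0$.

We use the localisation lemma in the following form (\cite{KLS95}, Corollary 2.4). Let $T\subseteq\bR^m$ be bounded, open and convex. Let $\phi$ be bounded and lower semicontinuous on $T$, and let $\psi$ be continuous, with $\int_T\phi>0$ and $\int_T\psi=0$. Then there is a segment in $T$, weighted by the $(m-1)$-th power of a non-negative affine function, on which again $\int\phi>0$ and $\int\psi=0$.

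Take for $T$ the open simplex, and put $\phi=g(Y)$ and $\psi=Y$. On such a segment, $Y$ would be either a needle or identically zero, and we have just excluded both possibilities. Hence $\bE\,g(Y)\leq0$, that is,
\[\Phi_0(y)\geq\gamma_n+\eta\Prob\bigl(Y<-\tfrac12\bigr).\]
If $\min_iy_i\leq-1$, the last probability is positive. By continuity and the limit at infinity, $\kappa_n>\gamma_n$.
\end{proof}

\begin{rem}\label{remthree}
The hypothesis $n\geq4$ is needed. For $n=3$ one computes $\Phi_0(1,1,-2)=\frac49=\gamma_3$. This is the reason for the restriction $l\leq n-3$ in Theorem \ref{thmweightsintro}.
\end{rem}

\subsection{Counting lattice points}

Write $\alpha=n/s$, and rescale the weights of Proposition \ref{proptangent} by $w:=sr$. Then $w\in\bR^n_{\geq0}$ and $\sum w_i=n$. If $K\geq(n+1)s/n$, the count in that proposition is at least
\[M(w,s):=\#\Bigl\{a\in\bZ^n_{\geq0}\Bigm| |a|\leq\frac{n+1}ns,\ \langle w,a\rangle<s-\sigma\Bigr\},\qquad\sigma:=n(1-\min_iw_i)\in[0,n].\]
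We write $\one=(1,\ldots,1)$ and $L_d:=d^{n-1}/(n-1)!$.

\begin{lem}\label{lemvolume}
Consider a sequence with $s\to\infty$ and $w\to w^*$. Then $M(w,s)/s^n$ converges to a limit which is at least $1/n!$, with equality only if $w^*=\one$.
\end{lem}

\begin{proof}
Put $c:=(n+1)/n$ and $S:=\{x\in\bR^n_{\geq0}\mid\sum x_i\leq c\}$. The limit is the volume of $\{x\in S\mid\langle w^*,x\rangle<1\}$. The barycentre $\one/n$ of $S$ lies on the hyperplane $\langle w^*,x\rangle=1$. By Lemma \ref{lemGrunbaum}, the volume is at least $c^{-n}\mathrm{vol}(S)=1/n!$.

In the case of equality, the volume of $\{x\in S\mid\langle w^*,x\rangle<t\}$ equals $t^n/(n!\max_i(w_i^*)^n)$ for all $t$ in the range of $\langle w^*,x\rangle$. Letting $t\to0$, we find that $\prod_iw_i^*=\max_i(w_i^*)^n$. Hence $w^*=\one$.
\end{proof}

\begin{lem}\label{lemsecond}
Fix $\delta\in[0,1)$. Consider a sequence of integers $d\to\infty$ and of weights $w$. Put $s:=d+\delta$, $y:=d(\one-w)$ and
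\[e:=\frac1{L_d}\Bigl(M(w,s)-\binom{n+d-1}n\Bigr).\]
\begin{enumerate}[label=\roman*)]
\item If $y\to y^*$ and $(\delta,y^*)\neq(0,0)$, then $e\to\Phi_\delta(y^*)$. The same holds if $\sigma$ is replaced by $0$ in the definition of $M$.
\item If $|y|\to\infty$, then $\liminf e\geq\delta+\frac12$.
\end{enumerate}
\end{lem}

\begin{proof}
i) Here $\sigma\to0$. For $|a|=d+j$, the inequality $\langle w,a\rangle<s-\sigma$ reads
\[j<\delta+\Bigl(1+\frac jd\Bigr)\Bigl\langle y,\frac a{|a|}\Bigr\rangle-\sigma.\]
There is a constant $j_0$ such that, for $d$ large, this holds for all $a$ when $j\leq-j_0$ and for no $a$ when $j\geq j_0$. For fixed $j$, the layer $|a|=d+j$ has $(1+o(1))L_d$ points, and the points $a/|a|$ become equidistributed in the simplex.

Put $Y:=\delta+\langle y^*,\theta\rangle$. This variable takes integer values with probability zero. Since $\binom{n+d-1}n$ counts the layers with $j<0$, we get
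\[e\to\sum_{j\geq0}\Prob(Y>j)-\sum_{j<0}\Prob(Y\leq j)=\bE\lceil Y\rceil.\]

ii) We may pass to a subsequence along which $w$ converges. If its limit is not $\one$, then $e\to\infty$ by Lemma \ref{lemvolume}. So assume $w\to\one$. Then $\sigma\to0$, and for $d$ large we have $M(w,s)=P(s-\sigma)$, where
\[P(z):=\#\{a\in\bZ^n_{\geq0}\mid\langle w,a\rangle<z\}.\]
We claim that, for $z=d+O(1)$ and uniformly in $0\leq t\leq n$,
\begin{equation}\label{eqslab}
P(z)-P(z-t)=tL_d+o(L_d).
\end{equation}

Number the variables so that $w_1$ is the largest weight and $w_2$ the smallest, and put $\tau:=w_1-w_2$. Then $\tau\to0$ and $\tau d\to\infty$. Fix $a_3,\ldots,a_n$ with $z':=z-\sum_{i\geq3}w_ia_i>0$. For $a_1+a_2=q$, the values of $w_1a_1+w_2a_2$ form a progression from $w_2q$ to $w_1q$ with step $\tau$.

This progression spans the interval $[z'-t,z')$ for $\tau z'/(w_1w_2)+O(1)$ values of $q$, and then has $t/\tau+O(1)$ terms in it. It meets the interval for $O(1)$ further values of $q$, each time in $O(1/\tau)$ terms. The number of pairs $(a_1,a_2)$ is therefore
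\[\frac{tz'}{w_1w_2}+O(\tau d+1/\tau)=tz'+o(d).\]
Summing over the $O(d^{n-2})$ choices of $a_3,\ldots,a_n$ gives \eqref{eqslab}.

Tiling the orthant by unit cubes, and using $\prod w_i\leq1$, we have
\[\int_{[0,1]^n}P(z-\langle w,x\rangle)\,dx=\frac{z^n}{n!\prod_iw_i}\geq\frac{z^n}{n!}.\]
The mean of $\langle w,x\rangle$ over the cube is $n/2$. So \eqref{eqslab} gives
\[P(s-\sigma)\geq\frac{d^n}{n!}+\Bigl(\delta+\frac n2\Bigr)L_d+o(L_d).\]
On the other hand, $\binom{n+d-1}n=\frac{d^n}{n!}+\frac{n-1}2L_d+o(L_d)$. Subtracting proves ii).
\end{proof}

\section{Largest components and Arnold's problem}\label{sectioncomponents}

\subsection{The codimension of each weight}

Both exact formulae come from the following gap, which separates the $d$-fold points from all families of lower multiplicity.

\begin{prop}\label{propgap}
Let $n\geq2$ and $\kappa<\kappa_n$. For all sufficiently large $d$ and all $K\geq(n+1)d/n$, every irreducible subvariety $\Sigma\subseteq\Sigma_0(n/d)$ not contained in $\fm^d$ satisfies
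\[\codim\Sigma\geq\binom{n+d-1}n+\kappa L_d.\]
\end{prop}

\begin{proof}
Suppose that this fails along a sequence $d\to\infty$. By Proposition \ref{proptangent}, $\codim\Sigma\geq M(w,d)$ for some $w$ with $\max_iw_i\geq d/(d-1)$. So $y=d(\one-w)$ has $\min_iy_i\leq-1$. Along a subsequence, either $y\to y^*$ with $\min_iy_i^*\leq-1$, or $|y|\to\infty$. In both cases Lemma \ref{lemsecond} gives $\liminf e\geq\kappa_n$, a contradiction.
\end{proof}

\begin{thm}\label{thmlowest}
Let $n\geq2$. For all sufficiently large $d$ and all $K\geq(n+1)d/n$, the set $\Sigma_0(n/d)$ has codimension $\binom{n+d-1}n$, and $\fm^d\cap\scP_K$ is its only component of this codimension.
\end{thm}

\begin{proof}
The subspace $\fm^d\cap\scP_K$ has the stated codimension and lies in $\Sigma_0(n/d)$. Since $\kappa_n>0$, Proposition \ref{propgap} shows that every other component has larger codimension.
\end{proof}

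\begin{thm}\label{thmweights}
Let $0\leq l\leq n-3$. For all sufficiently large $k$ and all $K\geq(n+1)k$, the set $\Sigma_l(1/k)$ has codimension
\[c(n,l):=\sum_{j=n-l}^n\binom{jk+j-1}j-\sum_{j=n-l}^{n-1}j,\]
and $\scB_l$ is its only component of this codimension.
\end{thm}

\begin{proof}
Note that $\scB_l$ is irreducible. It is also closed, because $\fb_l$ is stable under a Borel subgroup. Put $d=nk$. We use induction on $l$, the case $l=0$ being Theorem \ref{thmlowest}. Let $l\geq1$, so that $n\geq4$.

We first study $\Sigma_l(1/k)\cap\fm^d$. Let $S_d$ be the space of forms of degree $d$, and put
\[I:=\{(z,F)\in\bP^{n-1}\times S_d\mid\text{the local equation of $F$ at $z$ lies in }\Sigma_{l-1}(1/k)\}.\]
This is a $\mathrm{GL}_n$-homogeneous bundle over $\bP^{n-1}$. Setting $x_n=1$ identifies its fibre over $z_0=[0:\ldots:0:1]$ with the set $\Sigma_{l-1}(1/k)$ for $n-1$ variables and degree bound $nk$. This bound is exactly the one required by the inductive hypothesis. So $I$ has codimension $c(n-1,l-1)$, and it has a unique component $I_0$ of this codimension, with fibre $\scB_{l-1}$.

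The projection $I_0\to S_d$ is generically injective. Indeed, the linear system of forms whose local equation at $z_0$ lies in $\fb_{l-1}$ contains every form of degree $d$ in $x_1,\ldots,x_{n-1}$. By Bertini's theorem, its general member is singular only at $z_0$.

It follows that the image of $I$ in $S_d$ has codimension $c(n-1,l-1)-(n-1)$, and that the image of $I_0$ is its only largest component. By Lemma \ref{lemadjunction}, $\Sigma_l(1/k)\cap\fm^d$ is the preimage of the image of $I$ under $f\mapsto f_d$. Its codimension in $\scP_K$ is therefore
\[\binom{n+d-1}n+c(n-1,l-1)-(n-1)=c(n,l),\]
and its only largest component is $\scB_l$.

It remains to consider components of $\Sigma_l(1/k)$ not contained in $\fm^d$. We have
\[c(n,l)-\binom{n+d-1}n=\frac{((n-1)k)^{n-1}}{(n-1)!}+O(k^{n-2})=(\gamma_n+o(1))L_d.\]
Now $\Sigma_l(1/k)\subseteq\Sigma_0(n/d)$, and $\kappa_n>\gamma_n$ by Proposition \ref{propceiling}. So for $k$ large, Proposition \ref{propgap} shows that these components have codimension greater than $c(n,l)$.
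\end{proof}

\begin{rem}\label{remtop}
Let $n\geq3$, and let $\fb$ be spanned by the monomials with $(s_n(a),\ldots,s_1(a))>0$ lexicographically. Applying Lemma \ref{lemadjunction} repeatedly shows that $\fb\cap\scP_K\subseteq\Sigma_n(1/k)$. The colength of $\fb$ is $c(n,n-3)+O(k^2)$. Since the sets $\Sigma_l$ decrease with $l$, we obtain
\[\codim\Sigma_l(1/k)=c(n,n-3)+O(k^2)\quad\text{for }n-2\leq l\leq n.\]
\end{rem}

\begin{thm}\label{thmfractional}
Let $n\geq2$ and $\delta\in(0,1)\cap\bQ$. As $d\to\infty$, and uniformly in $K\geq(n+1)(d+\delta)/n$,
\[\codim\Sigma_0\Bigl(\frac n{d+\delta}\Bigr)=\binom{n+d-1}n+\bigl(\inf_y\Phi_\delta(y)+o(1)\bigr)L_d.\]
\end{thm}

\begin{proof}
We have $\inf_y\Phi_\delta(y)\leq\delta+\frac12$. So the lower bound follows from Proposition \ref{proptangent} and Lemma \ref{lemsecond}, on passing to subsequences as before.

For the upper bound, fix $y$ and put $w=\one-y/d$. The monomials with $\langle w,a\rangle\geq d+\delta$ span a subspace of $\scP_K$. The monomial valuation with weights $w$ shows that its members satisfy $\lct_0\leq n/(d+\delta)$. By Lemma \ref{lemsecond}.i), this subspace has codimension $\binom{n+d-1}n+(\Phi_\delta(y)+o(1))L_d$.
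\end{proof}

\subsection{The maximal singularity index}

A class of critical points occurs in generic $N$-parameter families when its codimension in $\fm^2$ is at most $N$. Accordingly we make the following definition.

\begin{defn}
$\beta_N(n)$ is the supremum of $n/2-\alpha$ over those $\alpha$ for which
\[\{f\in\fm^2\cap\scP_K\mid\widetilde{\alpha}_f\leq\alpha\}\]
has codimension at most $N$ in $\fm^2\cap\scP_K$, for all large $K$.\footnote{Codimensions in $\fm^2\cap\scP_K$ and in $\scP_K$ differ by $n+1$.}
\end{defn}

\begin{cor}\label{corArnold}
Let $\epsilon>0$, and let $d$ be sufficiently large in terms of $n$ and $\epsilon$.
\begin{enumerate}[label=\roman*)]
\item If $n\geq2$, then $\beta_{N_d}(n)=\frac n2-\frac nd$.
\item If $n\geq4$ and $N_d\leq N\leq N_d+(\gamma_n-\epsilon)L_d$, then $\beta_N(n)=\frac n2-\frac nd$.
\item If $n\geq2$ and $N\geq N_d+(\gamma_n+\epsilon)L_d$, then $\beta_N(n)>\frac n2-\frac nd$.
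\end{enumerate}
\end{cor}

\noindent Since $N_{d+1}-N_d=(1+o(1))L_d$, this is Corollary \ref{corArnoldintro}.

\begin{proof}
The $d$-fold points show that $\beta_N(n)\geq\frac n2-\frac nd$ for all $N\geq N_d$. For the opposite inequality we bound from below the codimension of $\Sigma_n(n/d)$. This is the set where $\widetilde{\alpha}_f<n/d$, and it is closed by semicontinuity.

i) The set $\Sigma_n(n/d)$ lies in $\Sigma_0(n/d)$ and does not contain $\sum x_i^d$. By Theorem \ref{thmlowest}, its codimension exceeds $\binom{n+d-1}n$.

ii) By Propositions \ref{propgap} and \ref{propceiling}, the components of $\Sigma_n(n/d)$ not contained in $\fm^d$ have codimension at least $\binom{n+d-1}n+\gamma_nL_d$.

Now let $f\in\Sigma_n(n/d)\cap\fm^d$. By Lemma \ref{lemadjunction}, there is a point of $\bP^{n-1}$ at which the local equation of $f_d$ lies in $\Sigma_0(n/d)$. We apply Proposition \ref{proptangent} and Lemma \ref{lemvolume} in $n-1$ variables, with $s=(n-1)d/n$ and $K=d$. They show that, at a given point, this imposes at least
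\[(1-o(1))\frac{s^{n-1}}{(n-1)!}=(\gamma_n-o(1))L_d\]
conditions on $f_d$. Letting the point vary lowers the codimension by at most $n-1$. Hence $\Sigma_n(n/d)$ has codimension at least $\binom{n+d-1}n+(\gamma_n-o(1))L_d$.

iii) Put $m:=\lfloor(n-1)d/n\rfloor+1\leq d$. Consider the $f\in\fm^d$ for which $f_d$ has multiplicity at least $m$ at $[0:\ldots:0:1]$. They form a subspace of codimension $\binom{n+d-1}n+(\gamma_n+o(1))L_d$. The monomial valuation with weights $(1+\frac1d,\ldots,1+\frac1d,1)$ shows that all of them satisfy
\[\lct_0(f)\leq\frac{n+(n-1)/d}{d+m/d}<\frac nd.\qedhere\]
\end{proof}

\end{document}
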